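\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Wg}{Wg}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\Smp}{Sp}
\newcommand{\Sy}[1]{\mathcal S_{#1}}
\newcommand{\E}{\mathbb E}
\newcommand{\w}{\mathbf w}
\newcommand{\bl}{\boldsymbol\lambda}

\title[Poles of integrals of words]{Poles of integrals of words on unitary, orthogonal and symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The expected product of traces of words in independent Haar matrices from $\U(d)$, $\Ort(d)$ or $\Smp(d)$ is, for large $d$, a rational function of $d$. We compute its leading term at the outermost pole of the Weingarten function. The coefficient is a sum of Martin invariants of graphs derived from the Whitehead graph of the words. Under an explicit hypothesis this sum has no cancellations, and it is nonzero exactly when an edge-connectivity condition holds. We deduce that words in an explicit class, in free groups of any rank, do not induce the Haar measure. For a subclass, the law of the random matrix determines the minimal length of the word. This is a partial answer to a question of Magee and Puder. We also show that the directed Martin invariant counts partitions into arborescences, as suggested by Panzer and Yeats.
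\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be one of the groups $\U(d)$, $\Ort(d)$, $\Smp(d)$, and let $w$ be a word in a free group with a fixed basis. Substituting for each letter $x$ an independent Haar element $U_x\in G$ gives a random matrix $w(U)$. This article concerns the integrals
\begin{equation}\label{eq:T}
T^G_{\w}(d)=\E\big[\Tr w_1(U)\cdots\Tr w_\ell(U)\big],\qquad \w=(w_1,\dots,w_\ell).
\end{equation}
By the integration formulas of Collins and \'Sniady \cite{CS}, they agree with rational functions of $d$ once $d$ is large. These functions are usually studied at $d=\infty$. There Magee and Puder \cite{MP1,MP2} expressed every Laurent coefficient as a sum of $L^2$-Euler characteristics attached to surfaces bounding the words.

Such sums have terms of both signs, so it is hard to prove that they do not vanish. This is the obstacle in a basic question. A word is \emph{primitive} if it belongs to some basis, and then $w(U)$ is Haar distributed. Puder and Parzanchevski \cite{PP} proved the converse for the family of symmetric groups. Magee and Puder \cite[Section~6]{MP1} asked whether it holds for the family $\U(d)$. The same question for $\Ort(d)$ and $\Smp(d)$ appears in \cite{PS}. Upper bounds for the deviation from the Haar measure are known \cite{MP1,Br}, but the question calls for a lower bound.

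We look at the rational functions at their outermost possible pole instead. For an arbitrary family of words we compute the leading term there (Theorems \ref{thm:U} and \ref{thm:O}). It is governed by the Whitehead graph, and we give a condition under which all contributions to it have the same sign. We obtain an explicit class of words which do not induce the Haar measure (Theorem \ref{thm:haar}). For a subclass, we show that no shorter word induces the same measure (Theorem \ref{thm:length}). We also obtain the large genus asymptotics of the sums of Magee and Puder (Corollary \ref{cor:genus}).

We do not settle the question of Magee and Puder in general. Our positivity argument needs the most frequent letters to be highly connected and the other letters to be non-adjacent. The last example of Section \ref{sec:examples} shows that the coefficient can vanish without the second assumption.

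The main tool is the Martin invariant of a regular graph, as developed by Panzer and Yeats \cite{PY} in the study of Feynman periods. Its positivity for undirected graphs is due to them. They suggested that its directed version should count partitions into arborescences, which we prove in Proposition \ref{prop:arb}. The edge-connectivity of Whitehead graphs was used by Kim and Oum \cite{KO} for a different purpose, the construction of surface subgroups.

\section{Integration over unitary groups}

\subsection{The Weingarten function}

For a partition $\lambda\vdash k$ let $\chi^\lambda$ be the corresponding character of $\Sy{k}$, let $l(\lambda)$ be its number of rows, and put
$$c_\lambda(d)=\prod_{(i,j)\in\lambda}(d+j-i).$$
The Weingarten function is
\begin{equation}\label{eq:wg}
\Wg_k(\pi,d)=\frac1{k!}\sum_{\lambda\vdash k}\frac{\chi^\lambda(e)\chi^\lambda(\pi)}{c_\lambda(d)}.
\end{equation}
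By \cite[Corollary 2.4]{CS},
\begin{equation}\label{eq:CS}
\int_{\U(d)}\prod_{s=1}^kU_{i_sj_s}\overline{U_{i'_sj'_s}}\,dU
=\sum_{\sigma,\tau\in\Sy k}\Wg_k(\tau\sigma^{-1},d)\prod_{s=1}^k\delta_{i_si'_{\sigma(s)}}\delta_{j_sj'_{\tau(s)}}.
\end{equation}
This holds for every $d\ge1$, provided that the sum \eqref{eq:wg} is restricted to $l(\lambda)\le d$.

Let $\#\pi$ be the number of cycles of $\pi$, and let $J_i=(1\,i)+\dots+(i-1\ i)$. Jucys \cite{Ju} proved that
\begin{equation}\label{eq:jucys}
\sum_{\pi\in\Sy k}d^{\#\pi}\pi=(d+J_1)\cdots(d+J_k)
\end{equation}
and that this central element acts in the representation $\lambda$ as the scalar $c_\lambda(d)$. Its inverse is therefore $\sum_\pi\Wg_k(\pi,d)\pi$.

\begin{lemma}\label{lem:signU}
If $t>k-1$, then $(-1)^k\Wg_k(\pi,-t)>0$ for every $\pi\in\Sy k$.
\end{lemma}

\begin{proof}
The number in question is the coefficient of $\pi$ in
$$\prod_i(t-J_i)^{-1}=t^{-k}\prod_i\sum_{m\ge0}(J_i/t)^m.$$
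The series converge because $\|J_i\|\le i-1<t$, and all their coefficients are nonnegative. By \eqref{eq:jucys}, every permutation already occurs in $\prod_i(1+J_i/t)$.
\end{proof}

\subsection{Whitehead graphs}

From now on the words $w_1,\dots,w_\ell$ are nontrivial and cyclically reduced. We discard the letters which occur in none of them.

The \emph{Whitehead digraph} $\vec W(\w)$ has two vertices $x$ and $x^{-1}$ for each letter $x$. For each pair $ab$ of cyclically consecutive symbols in one of the words, it has an arc from $a$ to $b^{-1}$. Thus the arcs leaving a vertex $a$ correspond to the occurrences of $a$, and the arcs entering $a$ correspond to the occurrences of $a^{-1}$. Forgetting the directions gives the \emph{Whitehead graph} $W(\w)$.

On $\U(d)$ the integral \eqref{eq:T} vanishes unless $x$ and $x^{-1}$ occur equally often for every letter $x$. In this section we assume that they do, and we denote the common number of occurrences by $n_x$.

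A \emph{transition} at a vertex of a digraph is a bijection from the entering arcs to the leaving arcs. A family $\sigma=(\sigma_u)$ of transitions at all vertices partitions the arcs into closed trails, called circuits. We write $c(\sigma)$ for their number. In $\vec W(\w)$ the composition $\sigma_x\sigma_{x^{-1}}$ is a permutation of the $n_x$ occurrences of $x$. For a family $\bl=(\lambda_x)$ with $\lambda_x\vdash n_x$, set
$$R_{\bl}(d)=\sum_\sigma d^{c(\sigma)}\prod_x\frac{\chi^{\lambda_x}(e)\,\chi^{\lambda_x}(\sigma_x\sigma_{x^{-1}})}{n_x!\,c_{\lambda_x}(d)},
\qquad R_{\w}=\sum_{\bl}R_{\bl}.$$

Expand the traces in \eqref{eq:T} in matrix entries. There is one summation index for each arc. It is a column index of $U_x$ at the vertex $x$ and a row index of $U_x$ at the vertex $x^{-1}$. The two permutations in \eqref{eq:CS} are transitions at these two vertices, and they force the indices to be constant along circuits. Hence, for every $d\ge1$,
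\begin{equation}\label{eq:trunc}
T^{\U}_{\w}(d)=\sum_{\bl:\ l(\lambda_x)\le d\text{ for all }x}R_{\bl}(d).
\end{equation}
In particular $T^{\U}_{\w}(d)=R_{\w}(d)$ for $d\ge\max_xn_x$.

\begin{lemma}\label{lem:cancel}
\begin{enumerate}
\item For every letter $y$, the function $R_{\bl}\prod_{x\ne y}c_{\lambda_x}$ is a polynomial.
\item If $\bl'$ consists of the conjugate partitions, then $R_{\bl'}(-d)=(-1)^\ell R_{\bl}(d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix the transitions at all vertices other than $y$. They produce a number $c'$ of circuits avoiding $y$, together with $n_y$ trails from $y$ to $y$. These trails define a bijection $\rho$ from the arcs leaving $y$ to the arcs entering $y$, and $c(\sigma)=c'+\#(\sigma_y\rho)$. By \eqref{eq:jucys},
$$\sum_{\sigma_y}d^{\#(\sigma_y\rho)}\chi^{\lambda_y}(\sigma_y\sigma_{y^{-1}})
=c_{\lambda_y}(d)\,\chi^{\lambda_y}(\rho^{-1}\sigma_{y^{-1}}).$$
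So the denominator $c_{\lambda_y}$ cancels.

(2) Regard $\sigma$ as a single permutation of all the occurrences, whose number is even. Let $\gamma$ send each occurrence to the cyclically next one. Then
$$c(\sigma)=\#(\sigma\gamma),\qquad \sgn\gamma=(-1)^\ell,\qquad \sgn\sigma=\prod_x(-1)^{n_x}\sgn(\sigma_x\sigma_{x^{-1}}).$$
Thus $(-1)^{c(\sigma)}\prod_x(-1)^{n_x}\sgn(\sigma_x\sigma_{x^{-1}})=(-1)^\ell$. It remains to use $\chi^{\lambda'}=\sgn\cdot\chi^\lambda$ and $c_{\lambda'}(-d)=(-1)^{|\lambda|}c_\lambda(d)$.
\end{proof}

\subsection{The Martin invariant of a digraph}

Let $H$ be a digraph in which every in-degree and every out-degree equals $n$. Loops and parallel arcs are allowed. Its circuit partition polynomial is $J(H,d)=\sum_\sigma d^{c(\sigma)}$.

Fix a vertex $v$. Summing first over the transition at $v$, as in the last proof, gives
\begin{equation}\label{eq:root}
J(H,d)=d(d+1)\cdots(d+n-1)\sum_{\sigma'}d^{c'(\sigma')}.
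\end{equation}
Here $\sigma'$ runs over the families of transitions at the other vertices, and $c'$ counts the circuits avoiding $v$. We define
$$M(H)=\frac{J(H,d)}{d(d+1)\cdots(d+n-1)}\bigg|_{d=1-n}.$$

An \emph{arborescence towards $v$} is a spanning tree all of whose arcs are directed towards $v$. The following proof combines the usual sign cancellation for circuit partitions at negative integers with the inclusion--exclusion proof of the matrix-tree theorem.

\begin{proposition}\label{prop:arb}
For every vertex $v$, the invariant $M(H)$ is the number of ordered $n$-tuples of arc-disjoint arborescences towards $v$. In particular $M(H)\ge0$. Moreover $M(H)>0$ if and only if there are $n$ arc-disjoint paths from each vertex to each other vertex.
\end{proposition}

\begin{proof}
By \eqref{eq:root}, $M(H)=\sum_{\sigma'}(1-n)^{c'(\sigma')}$. We expand the power as follows. Each circuit avoiding $v$ is either left blank, with weight $1$, or painted in one of $n$ colours, with weight $-1$. All remaining arcs are blank.

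Fix the resulting painting of the arcs. Suppose that two arcs of the same colour enter the same vertex, and choose such a pair once for this painting. Exchanging the continuations of the two arcs merges two circuits of that colour or splits one. This is a sign-reversing involution, so the painting contributes zero.

In the remaining paintings, each colour class $C_i$ is a union of vertex-disjoint directed cycles avoiding $v$. The transitions on painted arcs are then forced. If $j_u$ colours pass through $u$, there are $(n-j_u)!$ choices on the blank arcs at $u$. Therefore
\begin{equation}\label{eq:IE}
M(H)=\sum_{(C_1,\dots,C_n)}(-1)^{\text{total number of cycles}}\prod_{u\ne v}(n-j_u)!,
\end{equation}
where the $C_i$ are arc-disjoint sets of the kind just described.

Now consider the colourings in which, for every $u\ne v$, the $n$ arcs leaving $u$ receive distinct colours. In such a colouring the cycles of one colour are vertex-disjoint, and a colour class is an arborescence towards $v$ exactly when it has no cycle. So $n$-tuples of arc-disjoint arborescences are the same as colourings without monochromatic cycles. A family $(C_i)$ extends to $\prod_{u\neq v}(n-j_u)!$ colourings. Inclusion--exclusion over the monochromatic cycles gives exactly \eqref{eq:IE}.

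By Edmonds' theorem \cite{Ed}, $n$ arc-disjoint arborescences towards $v$ exist if and only if every other vertex has $n$ arc-disjoint paths to $v$. Since $M(H)$ does not depend on $v$, the last assertion follows.
\end{proof}

To \emph{split off} a loopless vertex $u$ along a transition is to delete $u$ and replace each matched pair $a\to u\to b$ by an arc $a\to b$. We use the following theorem of Frank \cite{Fr} and Jackson \cite{Ja}. If the in-degree equals the out-degree at every vertex, then a loopless vertex $u$ can be split off in such a way that, for all distinct $a,b\ne u$, the maximal number of arc-disjoint paths from $a$ to $b$ is unchanged.

\subsection{The outermost pole}

Let $n=\max_xn_x$ and assume $n\ge2$. We call a letter $x$, and its two vertices, \emph{heavy} if $n_x=n$, and \emph{light} otherwise. Let $h$ be the number of heavy letters. All poles of $R_{\w}$ are integers of absolute value at most $n-1$.

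A family $\tau$ of transitions at the light vertices produces a number $c(\tau)$ of circuits avoiding the heavy vertices. The other arcs are joined into trails between heavy vertices. These trails are the arcs of a digraph $\vec W^\tau$ on the $2h$ heavy vertices, with all degrees equal to $n$. Put
\begin{equation}\label{eq:K}
K_{\w}=\frac{(-1)^{(n-1)(h-1)}}{n!^{\,h}\,(n-1)!^{\,h-1}}
\sum_\tau(1-n)^{c(\tau)}M(\vec W^\tau)\prod_{y\text{ light}}\Wg_{n_y}(\tau_y\tau_{y^{-1}},1-n).
\end{equation}
If there are no light letters, the sum is just $M(\vec W(\w))$.

\begin{theorem}\label{thm:U}
\begin{enumerate}
\item If $h\ge2$, then as $d\to1-n$,
$$R_{\w}(d)=\frac{K_{\w}}{(d+n-1)^{h-1}}+O\big((d+n-1)^{2-h}\big).$$
\item If $h=1$, then $R_{\w}$ is regular at $\pm(n-1)$, and
$$R_{\w}(n-1)-T^{\U}_{\w}(n-1)=(-1)^\ell K_{\w}.$$
\item We have $K_{\w}=0$ unless
\begin{itemize}
\item[(C)] $\vec W(\w)$ has $n$ arc-disjoint paths from each heavy vertex to each other heavy vertex.
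\end{itemize}
\item Suppose that {\rm(C)} holds and that every directed cycle of $\vec W(\w)$ contains a heavy vertex. Then $K_{\w}\ne0$, and its sign is $(-1)^{(n-1)(h-1)}\prod_{y\text{ light}}(-1)^{n_y}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The polynomial $c_{\lambda_x}$ vanishes at $1-n$ only if $x$ is heavy and $\lambda_x=(n)$, and the zero is then simple. Let $s$ be the number of such letters for a given $\bl$. If $s=0$, then $R_{\bl}$ is regular at $1-n$. If $s\geq1$, Lemma \ref{lem:cancel}(1) shows that its pole there has order at most $s-1$.

Let $R^\circ$ be the sum of the $R_{\bl}$ with $s=h$. The character $\chi^{(n)}$ is trivial, so the transitions at the heavy vertices are summed freely:
$$R^\circ(d)=\frac1{\big(n!\,c_{(n)}(d)\big)^h}\sum_\tau d^{c(\tau)}J(\vec W^\tau,d)\prod_{y\text{ light}}\Wg_{n_y}(\tau_y\tau_{y^{-1}},d).$$
The Weingarten functions here are regular at $1-n$, and $c_{(n)}'(1-n)=(-1)^{n-1}(n-1)!$. By the definition of $M$,
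$$\lim_{d\to1-n}(d+n-1)^{h-1}R^\circ(d)=K_{\w}.$$
For $h\ge2$, the terms with $s<h$ have poles of order at most $h-2$. This proves (1).

If $h=1$, all terms are regular at $1-n$, and by Lemma \ref{lem:cancel}(2) also at $n-1$. The terms missing from \eqref{eq:trunc} at $d=n-1$ are those in which the heavy letter carries the partition $(1^n)$. By the same lemma their sum is $(-1)^\ell R^\circ(1-n)$. This proves (2).

Arc-disjoint paths in $\vec W^\tau$ come from arc-disjoint trails in $\vec W(\w)$. If (C) fails, Proposition \ref{prop:arb} therefore gives $M(\vec W^\tau)=0$ for all $\tau$. This proves (3).

Under the hypotheses of (4) we have $c(\tau)=0$ for every $\tau$. Lemma \ref{lem:signU} applies with $t=n-1>n_y-1$. Together with Proposition \ref{prop:arb}, it shows that all nonzero terms of \eqref{eq:K} have the stated sign.

To find a nonzero term, split off the light vertices one after another, using the theorem of Frank and Jackson. No loop at a light vertex ever appears, since it would come from a closed trail avoiding the heavy vertices. We obtain a family $\tau$ for which $\vec W^\tau$ still satisfies (C), and then $M(\vec W^\tau)>0$.
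\end{proof}

The proof uses the fact that the transitions at $y$ and at $y^{-1}$ can be chosen independently. By Lemma \ref{lem:signU}, every pair of choices has a nonzero weight.

\subsection{Asymptotics of the Laurent coefficients}

Write $R_{\w}(d)=\sum_ma_md^{-m}$ near $d=\infty$. By \cite[Theorem 1.7]{MP1}, $a_m$ is a sum of $L^2$-Euler characteristics of subgroups of mapping class groups. The sum runs over classes of maps from surfaces of Euler characteristic $-m$ with boundary $\w$.

\begin{corollary}\label{cor:genus}
Assume $h\ge2$ and the hypotheses of Theorem \ref{thm:U}(4). As $m\to\infty$ with $m\equiv\ell\pmod2$,
$$a_m\sim\frac{2K_{\w}}{(h-2)!}\,m^{h-2}(1-n)^{m-h+1}.$$
In particular these sums are eventually nonzero and of constant sign.
\end{corollary}

\begin{proof}
The coefficient of $d^{-m}$ in $(d+n-1)^{1-h}$ is $\binom{m-1}{h-2}(1-n)^{m-h+1}$. Since $R_{\w}(-d)=(-1)^\ell R_{\w}(d)$, the pole at $n-1$ contributes the same amount. All other terms of the partial fraction expansion contribute less.
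\end{proof}

\section{Integration over orthogonal groups}

\subsection{The Weingarten function}

Let $P_{2k}$ be the set of pairings of $2k$ points. The orthogonal Weingarten matrix $\Wg^{\Ort}_k(p,q;d)$ is the inverse of the Gram matrix whose $(p,q)$ entry is $d$ raised to the number of loops of $p\cup q$. By \cite{CM1,ZJ},
$$\Wg^{\Ort}_k=\sum_{\lambda\vdash k}\frac{\Pi_\lambda}{z_\lambda(d)},\qquad z_\lambda(d)=\prod_{(i,j)\in\lambda}(d+2j-i-1).$$
The projections $\Pi_\lambda$ do not depend on $d$. The constant vector is the eigenvector for $\lambda=(k)$, so every entry of $\Pi_{(k)}$ equals $1/(2k-1)!!$.

\begin{lemma}\label{lem:signO}
If $t>2k-2$, then $(-1)^k\Wg^{\Ort}_k(p,q;-t)>0$ for all $p,q\in P_{2k}$.
\end{lemma}

\begin{proof}
By symmetry we may take $q=\{\{1,2\},\dots,\{2k-1,2k\}\}$. Denote the quantity by $f_k(p)$, with $f_0=1$. The orthogonality relation \cite[Lemma 4.3]{CM2} is an identity of rational functions of $d$. At $d=-t$ it reads
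$$t\,f_k(p)=\sum_{i=1}^{2k-2}f_k\big((i\ \ 2k-1)p\big)+\mathbf 1_{\{2k-1,2k\}\in p}\,f_{k-1}(p^\downarrow),$$
where $p^\downarrow$ is $p$ without the pair $\{2k-1,2k\}$.

Assume $f_{k-1}>0$. Evaluating the relation at a minimum of $f_k$ and using $t>2k-2$ gives $f_k\ge0$. Hence $f_k(p)>0$ whenever $\{2k-1,2k\}\in p$. For any other $p$, let $i$ be the partner of $2k$. Then $(i\ \ 2k-1)p$ contains this pair, so again $f_k(p)>0$.
\end{proof}

\subsection{The Martin invariant of a graph}

In an undirected graph with even degrees, a transition at a vertex is a pairing of its half-edges. The numbers $c(\sigma)$ and the polynomial $J(H,d)$ are defined as before. We use Lov\'asz's theorem \cite{Lo}: in such a graph a loopless vertex can be split off without changing the edge-connectivity between any two other vertices.

Summing over the transitions at a vertex of degree $2n$ produces the factor $z_{(n)}(d)=d(d+2)\cdots(d+2n-2)$. For a $2n$-regular graph we can therefore define
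$$M(H)=\frac{J(H,d)}{z_{(n)}(d)}\bigg|_{d=2-2n}.$$
Up to normalization this is the Martin invariant of \cite{PY}. The next lemma is \cite[Theorem 1.2]{PY}; we include the short argument.

\begin{lemma}\label{lem:martin}
We have $M(H)\ge0$, with strict inequality if and only if $H$ is $2n$-edge-connected.
\end{lemma}

\begin{proof}
A graph with one vertex has $M=1$. Suppose there are at least two vertices.

If $H$ has a loop $e$, then $J(H,d)=(d+2n-2)J(H-e,d)$. Since $H-e$ still has a vertex of degree $2n$, we get $M(H)=0$. Such a graph is not $2n$-edge-connected.

If $H$ has no loop, choose a vertex $u$. Then $M(H)=\sum_pM(H^p)$, where $H^p$ is obtained by splitting off $u$ along $p$. By induction $M(H)\ge0$. If $H$ is $2n$-edge-connected, so is some $H^p$, by Lov\'asz's theorem. Conversely, suppose some $H^p$ is $2n$-edge-connected. Every cut of $H$ either isolates $u$ or separates two vertices of $H^p$, so it has at least $2n$ edges.
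\end{proof}

\subsection{The outermost pole}

On $\Ort(d)$ the integral \eqref{eq:T} vanishes unless each letter $x$ occurs an even number $2n_x$ of times, counting both $x$ and $x^{-1}$. Assume that it does. The half-edges of $W(\w)$ at $x$ correspond to these occurrences, and so do those at $x^{-1}$. By \cite[Corollary 3.4]{CS}, for large $d$ the integral equals
$$R^{\Ort}_{\w}(d)=\sum_\sigma d^{c(\sigma)}\prod_x\Wg^{\Ort}_{n_x}(\sigma_x,\sigma_{x^{-1}};d).$$

Define $n$, $h$, the heavy and light vertices, $W^\tau$ and $c(\tau)$ as in the unitary case. Put $d_0=2-2n$ and
$$K^{\Ort}_{\w}=\frac{\sum_\tau d_0^{\,c(\tau)}M(W^\tau)\prod_{y\text{ light}}\Wg^{\Ort}_{n_y}(\tau_y,\tau_{y^{-1}};d_0)}
{(2n-1)!!^{\,h}\,\big((-2)^{n-1}(n-1)!\big)^{h-1}}.$$

\begin{theorem}\label{thm:O}
Let $n\ge2$ and $h\ge2$. As $d\to d_0$,
$$R^{\Ort}_{\w}(d)=\frac{K^{\Ort}_{\w}}{(d-d_0)^{h-1}}+O\big((d-d_0)^{2-h}\big).$$
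The coefficient vanishes unless any two heavy vertices of $W(\w)$ are joined by $2n$ edge-disjoint paths. If they are, and if every cycle of $W(\w)$ contains a heavy vertex, then $K^{\Ort}_{\w}\ne0$. Here two parallel edges count as a cycle.
\end{theorem}

\begin{proof}
Expand each Weingarten matrix in the projections $\Pi_\lambda$. For $|\lambda|\le n$, the polynomial $z_\lambda$ vanishes at $d_0$ only if $\lambda=(n)$, and the zero is simple.

Consider a term in which $s\ge1$ letters carry $\Pi_{(n)}$. This matrix has constant entries, so the sum over the transitions at one of their vertices produces a factor $z_{(n)}(d)$. Hence the term has a pole of order at most $s-1$. Terms with $s=0$ are regular. The terms with $s=h$ add up to
$$\frac1{\big((2n-1)!!\,z_{(n)}(d)\big)^h}\sum_\tau d^{c(\tau)}J(W^\tau,d)\prod_{y\text{ light}}\Wg^{\Ort}_{n_y}(\tau_y,\tau_{y^{-1}};d).$$
Since $z_{(n)}'(d_0)=(-2)^{n-1}(n-1)!$, the expansion follows.

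If the connectivity condition fails, Lemma \ref{lem:martin} gives $M(W^\tau)=0$ for all $\tau$. If every cycle contains a heavy vertex, then $c(\tau)=0$ for all $\tau$. Lemma \ref{lem:signO}, with $t=2n-2>2n_y-2$, and Lemma \ref{lem:martin} then show that no two terms have opposite signs. When the connectivity condition also holds, splitting off the light vertices by Lov\'asz's theorem gives a nonzero term.
\end{proof}

\section{Integration over symplectic groups}

We regard $\Smp(d)$ as a group of $2d\times2d$ complex matrices. By \cite[Theorem 1.2]{MP2},
\begin{equation}\label{eq:dual}
T^{\Smp}_{\w}(d)=(-1)^\ell R^{\Ort}_{\w}(-2d)
\end{equation}
for all large $d$. Whenever Theorem \ref{thm:O} gives $K^{\Ort}_{\w}\neq0$, the rational function on the right has a pole of order exactly $h-1$ at $d=n-1$.

\section{Distribution of words in random matrices}

Let $w$ be a single cyclically reduced word. Let $\nu_x$ be the number of occurrences of $x^{\pm1}$ in $w$, and let $\nu=\max_x\nu_x$. In this section a letter is heavy if $\nu_x=\nu$, and $h$ is the number of heavy letters.

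Let $\w_k$ consist of $k$ copies of $w$ and $k$ copies of $w^{-1}$, so that
$$T^{\U}_{\w_k}(d)=\E|\Tr w(U)|^{2k}.$$
For this family $n_x=k\nu_x$. The digraph $\vec W(\w_k)$ is obtained from $W(w)$ by replacing each edge with $k$ arcs in each direction.

\subsection{Words which do not induce the Haar measure}

\begin{theorem}\label{thm:haar}
Suppose that $\nu\ge2$ and that
\begin{itemize}
\item[(a)] any two heavy vertices of $W(w)$ are joined by $\nu$ edge-disjoint paths;
\item[(b)] of any two cyclically consecutive symbols of $w$, at least one is a heavy letter or the inverse of one.
\end{itemize}
If $h\ge2$, then $w(U)$ is Haar distributed on only finitely many of the groups $\U(d)$, $\Ort(d)$, $\Smp(d)$. If $h=1$, then there are infinitely many $d$ for which $w(U)$ is not Haar distributed on $\U(d)$.
\end{theorem}

\begin{proof}
By (a), the family $\w_k$ satisfies (C) with $n=k\nu$. By (b), no arc joins two light vertices. So $K_{\w_k}\ne0$ for all $k\ge1$, by Theorem \ref{thm:U}(4). In the same way, Theorem \ref{thm:O} applies to the family $(w,w)$, with $n=\nu$, when $h\ge2$.

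Let $h\ge2$. For each of the three series of groups, $\E|\Tr w(U)|^2$ agrees for large $d$ with a rational function which has a pole. For the symplectic groups we use \eqref{eq:dual}. Such a function takes the value $1$ only finitely often, whereas $\E|\Tr U|^2=1$ for a Haar matrix.

Let $h=1$. If $w(U)$ is Haar distributed on $\U(d)$ for only finitely many $d$, there is nothing to prove. Otherwise we use that a Haar unitary matrix satisfies $\E|\Tr U|^{2k}=k!$ for $d\ge k$. It follows that $R_{\w_k}$ is the constant $k!$. Theorem \ref{thm:U}(2) then gives
$$\E|\Tr w(U)|^{2k}=k!-K_{\w_k}\ne k!\qquad\text{on }\U(k\nu-1).$$
Since $k\nu-1\ge k$, the law of $w(U)$ on this group is not the Haar measure. This holds for every $k$.
\end{proof}

Call $w$ \emph{minimal} if it is a shortest word in its orbit under the automorphisms of the free group. Every word is equivalent to a minimal one, and equivalent words induce the same measure.

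\begin{corollary}
Let $w=x^{a_1}y_1x^{a_2}y_2\cdots x^{a_m}y_m$ be minimal, where $m\ge1$, the $a_i$ are nonzero integers, and each $y_i$ is a letter other than $x$ or the inverse of one. Suppose that $x$ occurs more often than any other letter. Then $w(U)$ fails to be Haar distributed on $\U(d)$ for infinitely many $d$.
\end{corollary}

\begin{proof}
We have $h=1$ and $\nu\ge2$, and (b) holds. For every cut of $W(w)$ separating $x$ from $x^{-1}$, there is a Whitehead automorphism which changes the cyclic length of $w$ by the size of the cut minus $\nu_x$ \cite[Section I.4]{LS}. By minimality every such cut has at least $\nu$ edges. Menger's theorem gives (a).
\end{proof}

\subsection{The length of a word}

Call a cyclically reduced word in $r\ge2$ letters \emph{$\nu$-uniform} if every letter occurs exactly $\nu\ge2$ times and its Whitehead graph is $\nu$-edge-connected. Such a word satisfies (a) and (b) with $h=r$.

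\begin{remark}
The connectivity requirement is mild. Suppose every letter occurs $\nu$ times, and the number of edges between any two distinct vertices lies between $m$ and $4m/3$ for some $m$. A cut with at least two vertices on each side then has at least $2(2r-2)m\ge\frac43(2r-1)m\ge\nu$ edges. So the word is $\nu$-uniform.
\end{remark}

\begin{theorem}\label{thm:length}
Let $w$ be a $\nu$-uniform word in $r$ letters, and let $w'$ be a cyclically reduced word in any free group. Suppose that $\E|\Tr w'(U)|^2=\E|\Tr w(U)|^2$ on $\U(d)$ for infinitely many $d$. Then $|w'|\ge|w|$. If equality holds, then $w'$ is a $\nu$-uniform word in $r$ letters.

If in addition $w$ and $w'$ induce the same measure on $\U(d)$ for infinitely many $d$, and $|w'|=|w|$, then $M(\vec W(\w'_k))=M(\vec W(\w_k))$ for every $k\geq1$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:U}, $R_{\w_1}$ has a pole of order $r-1\ge1$ at $d=1-\nu$. So $w'$ is nontrivial and $R_{\w'_1}=R_{\w_1}$. Some term $R_{\bl}$ of $R_{\w'_1}$ therefore has a pole of order at least $r-1$ at this point.

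Let $j_x$ be the number of boxes $(i,j)\in\lambda_x$ with $j-i=\nu-1$. This is the order of vanishing of $c_{\lambda_x}$ at $1-\nu$. Some $j_x$ is positive, so Lemma \ref{lem:cancel}(1) gives $\sum_xj_x-1\ge r-1$. The diagram $\lambda_x$ contains a rectangle with $j_x$ rows and $j_x+\nu-1$ columns. Hence
$$|w'|=\sum_x|\lambda_x|\ge\sum_xj_x(j_x+\nu-1)\ge\nu\sum_xj_x\ge r\nu=|w|.$$

In the case of equality, $j_x\le1$ and $|\lambda_x|=j_x\nu$ for every letter of $w'$. So $w'$ has $r$ letters, each occurring $\nu$ times. Its Whitehead graph is $\nu$-edge-connected by parts (1) and (3) of Theorem \ref{thm:U}.

Finally, equality of the measures gives $R_{\w'_k}=R_{\w_k}$ for all $k$. The last assertion follows by comparing the coefficients \eqref{eq:K}.
\end{proof}

\section{Examples}\label{sec:examples}

The rational functions below were computed by Magee and Puder \cite[Table 1]{MP1}, \cite[Table 1]{MP2}. They give an independent check of Theorems \ref{thm:U} and \ref{thm:O}. In each row $h=2$, there are no light letters, and the last column is the residue at the outermost negative pole.

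$$\renewcommand{\arraystretch}{1.9}
\begin{array}{c|c|c|c|c|c}
G&\w&\text{rational function}&n&M&K\\ \hline
\U&[x,y]^2&\frac{-4}{d(d^2-1)}&2&8&-2\\
\U&[x,y]^3&\frac{9(d^2+4)}{d(d^2-1)(d^2-4)}&3&216&3\\
\U&(w,w^{-1}),\ w=x^2y^2xy^{-1}&\frac{d^4-5d^2}{(d^2-1)(d^2-4)}&3&24&\frac13\\
\Ort&(w,w),\ w=x^2y^2&\frac{d^3+d^2+2d+4}{d(d+2)(d-1)}&2&12&-\frac23\\
\Ort&(w,w,w),\ w=x^2y^2&\frac{3(d^4+3d^3-2d^2+6d+16)}{(d-2)(d-1)d(d+2)(d+4)}&3&540&\frac3{10}
\end{array}$$

For $v=x^2yxy^{-1}$ and the family $(v,v^{-1})$, the rational function is the constant $1$ \cite[Table 1]{MP1}. So the second moment does not distinguish $v$ from a primitive word in any dimension $d\ge3$. Here $n=3$, $h=1$, and the letter $y$ is light. Exactly one family $\tau$ creates no loop at a heavy vertex. It has $M(\vec W^\tau)=3!$ and weight $\Wg_2(e,-2)=\frac13$. Thus $K=\frac13$, and Theorem \ref{thm:U}(2) gives $\E|\Tr v(U)|^2=\frac23$ on $\U(2)$.

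The last example shows the limit of the method. Let $w=z^4v$, where $z$ is a new letter. Then $z$ is the only heavy letter and (a) holds, but (b) fails. The function $|\Tr|^2-1$ is the irreducible character of the adjoint representation, and the two factors of $w(U)$ are independent and conjugation invariant. Therefore
$$\E|\Tr w(U)|^2-1=\frac{\big(\E|\Tr U_z^4|^2-1\big)\big(\E|\Tr v(U)|^2-1\big)}{d^2-1}=0\qquad(d\ge3).$$
By Theorem \ref{thm:U}(2), $K_{\w_1}=0$. So the hypothesis on directed cycles cannot be removed from Theorem \ref{thm:U}(4). A full answer to the question of Magee and Puder along these lines would need control of the signs produced by circuits of light vertices.

\end{document}
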